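\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Non-homeomorphic souls via Rokhlin's theorem]
{Non-homeomorphic positively curved souls via Rokhlin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez-\'Alvaro and Zibrowius showed that a simply connected open manifold
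can have two non-homeomorphic souls of positive sectional curvature. Their souls
are Eschenburg spaces, found by a computer search and compared by means of
Kruggel's classification theorems. We give a short proof that needs neither the
search nor the classification. We write down infinitely many pairs of Eschenburg
spaces, obtain a tangential homotopy equivalence within each pair from an
equivariant self-map of $\SU(3)$, and rule out a homeomorphism with Rokhlin's
theorem.
\end{abstract}

\maketitle

\section{Introduction}

By the Soul Theorem of Cheeger and Gromoll \cite{CG}, a complete open manifold of
non-negative sectional curvature is diffeomorphic to the normal bundle of a closed
totally convex submanifold, its soul. The soul depends on the metric, and one may
ask how different the souls of two metrics on the same manifold can be. When we
speak of a soul of a smooth open manifold, we allow any complete non-negatively
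curved metric.

The oldest examples come from Milnor's non-homeomorphic lens spaces whose products
with a Euclidean space are diffeomorphic \cite{Mil61}. These souls are positively
curved but not simply connected, as are the infinite families of souls in a recent
preprint of Ottenburger \cite{Ott}. The constructions in \cite{Bel,KPT,BKS11} give
simply connected non-homeomorphic souls, but no positive curvature. The positively
curved souls obtained from \cite{BKS15} are homeomorphic, though not diffeomorphic.
Gonz\'alez-\'Alvaro and Zibrowius combined all three properties:

\begin{thmA}[\cite{GZ}]
Some simply connected open manifold has two positively curved souls that are not
homeomorphic.
\end{thmA}

More precisely, they found Eschenburg spaces over which every real vector bundle of
rank at least $8$ has a total space of this kind \cite[Theorem~A$'$]{GZ}. The
purpose of this note is to give a simpler proof of that statement.

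For $k\in\ZZ^3$ and $z\in S^1$, put $D_k(z)=\diag(z^{k_1},z^{k_2},z^{k_3})$. If $k$
and $l$ have the same sum and the action $A\mapsto D_k(z)AD_l(z)^{-1}$ on $\SU(3)$ is
free, its quotient is the \emph{Eschenburg space} $M(k,l)$. Given an even integer
$n\geq2$, let
\begin{equation}\label{eq:family}
\begin{gathered}
a=3n^2+1,\qquad b=3n(n^2+1),\\
k=(b+2,\;b-2,\;-2b),\qquad l=(a,\;a,\;-2a),\qquad M_\pm=M(k,\pm l).
\end{gathered}
\end{equation}
We will see that both actions are free and that $H^4(M_\pm)$ has order $a^3$. So
the following form of Theorem~A covers infinitely many homotopy types.

\begin{thmAp}
Let $n\geq 2$ be even, and let $E$ be a real vector bundle of rank $\geq8$ over $M_+$
or over $M_-$. Then $M_+$ and $M_-$ both occur as positively curved souls of the
total space of $E$, and they are not homeomorphic.
\end{thmAp}

A homotopy equivalence $f\colon M\to M'$ is \emph{tangential} if $f^*TM'$ is stably
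isomorphic to $TM$. As in \cite{GZ}, we deduce Theorem~A$'$ from two statements.

\begin{thmB}
For every even $n\geq2$, the spaces $M_+$ and $M_-$ admit positive sectional
curvature, are tangentially homotopy equivalent, and are not homeomorphic.
\end{thmB}

\begin{thmC}[\cite{GZ}]
Give an Eschenburg space $M$ the quotient of a circle-invariant non-negatively curved
metric on $\SU(3)$. Then $M$, with this metric, is a soul of the total space of each
real vector bundle of rank $\geq8$ over $M$.
\end{thmC}

The difficulty lies in Theorem~B. In \cite{GZ}, pairs with these properties are
obtained from Kruggel's homotopy and homeomorphism classifications
\cite{Kru98,Kru05}. These rest on surgery theory and on formulas for the Kreck--Stolz
invariants \cite{KS91} in terms of eta invariants of lens spaces, which are then
evaluated by computer, following \cite{CEZ}. We replace all of this by two direct
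arguments. The homotopy equivalence is induced by a map $A\mapsto A\cdot\phi(v(A))$
that factors, in its second term, through $\Sph^5$. A homeomorphism would produce a
closed smooth spin $4$-manifold of signature $8$ modulo $16$. Apart from Eschenburg's
results on curvature and cohomology, the tools are classical: obstruction theory,
Rokhlin's theorem, smoothing theory and the $h$-cobordism theorem.

For $n=2$ we have $k=(32,28,-60)$ and $l=(13,13,-26)$. After a change of
normalization, this is the first tangentially homotopy equivalent pair in
\cite[Table~1]{GZ}, and that entry suggested the family \eqref{eq:family}. We know
of no earlier infinite family of pairs as in Theorem~B.

\subsection*{Outline}
Sections~\ref{sec:bundles} and~\ref{sec:curvature} prove Theorem~C, by a shortened
version of the argument in \cite{GZ}. The new material is the proof of Theorem~B in
Section~\ref{sec:esch}. Section~\ref{sec:proof} combines the two.

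\subsection*{Notation}
Cohomology is integral unless coefficients are shown, and $\sigma_i$ is the $i$th
elementary symmetric polynomial. Given a free circle action on $P$ and an orthogonal
representation $\rho$ of $S^1$, we write $E(\rho)$ for the associated vector bundle
over $P/S^1$. The line bundle associated with $z\mapsto z^j$ is $L^j$; its sections
are the functions of \emph{weight} $j$, those with $s(z\cdot p)=z^js(p)$. We put
$L=L^1$ and $u=c_1(L)$.

\section{Vector bundles over Eschenburg spaces}\label{sec:bundles}

An Eschenburg space $M=M(k,l)$ is a simply connected closed $7$-manifold with
\begin{equation}\label{eq:cohomology}
H^2(M)=\ZZ\cdot u,\qquad H^3(M)=0,\qquad H^4(M)=\ZZ_r\cdot u^2,
\end{equation}
where $r=|\sigma_2(k)-\sigma_2(l)|$ is odd; see \cite{Esch82} and \cite[\S1]{CEZ}.
We will use twice that stably isomorphic real vector bundles of equal rank $\geq8$
over a $7$-manifold are isomorphic. The appeal to Lagrange's theorem in the next
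proof is taken from \cite[\S2]{GZ}.

\begin{proposition}\label{prop:bundles}
Every real vector bundle of rank $\geq8$ over $M$ is of the form $E(\rho)$.
\end{proposition}

\begin{proof}
The groups $\pi_1(BO),\dots,\pi_7(BO)$ are $\ZZ_2,\ZZ_2,0,\ZZ,0,0,0$. By obstruction
theory, the number of stable classes of real vector bundles over $M$ is therefore at
most
\[
|H^1(M;\ZZ_2)|\cdot|H^2(M;\ZZ_2)|\cdot|H^4(M)|=2r.
\]
The rank $8$ bundle $L^{j_1}\oplus\dots\oplus L^{j_4}$ has $w_2=tu \bmod 2$ and
$p_1=tu^2$, where $t=j_1^2+\dots+j_4^2$. By the four square theorem, $t$ takes each
of the values $0,\dots,2r-1$. As $r$ is odd, these give $2r$ different pairs
$(w_2,p_1)$. So such sums represent all stable classes, and it remains to add a
trivial summand of the right rank.
\end{proof}

\section{Curvature and souls}\label{sec:curvature}

The construction of the metrics is the standard one, going back to \cite{Che}.

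\begin{proof}[Proof of Theorem C]
By Proposition~\ref{prop:bundles}, the total space is $(\SU(3)\times\RR^j)/S^1$ for an
orthogonal action on $\RR^j$. The quotient of the product metric is complete, and
non-negatively curved by O'Neill's formula. The zero section is isometric to $M$.
The rays from a point $[A,0]$ are the curves $t\mapsto[A,tv]$ with $|v|=1$, and the
supremum of their Busemann functions is $[A',v']\mapsto|v'|$. The minimum set of this
function is the zero section, which is therefore a soul.
\end{proof}

Positive curvature on $M$ comes from the following criterion; see also
\cite[\S1]{CEZ}.

\begin{theorem}[Eschenburg \cite{Esch82,Esch84}]\label{thm:esch}
If no $k_i$ lies in the interval $[\min_j l_j,\max_j l_j]$, then $\SU(3)$ has a
circle-invariant metric of non-negative sectional curvature whose quotient metric on
$M(k,l)$ has positive sectional curvature.
\end{theorem}

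\section{A family of Eschenburg spaces}\label{sec:esch}

From now on $a,b,k,l$ are as in \eqref{eq:family}. The two actions on $\SU(3)$ are
\[
z*_\pm A=D_k(z)\,A\,D_l(z)^{\mp1},
\]
and we write $E_\pm(\rho)$ for the associated bundles over $M_\pm$. A matrix in $\SU(3)$
is determined by its first two columns, an arbitrary orthonormal pair $(x,y)$ in
$\CC^3$. The action $*_\pm$ multiplies both $x$ and $y$ by $D_{\lambda^\pm}(z)$, where
\[
\lambda^\pm=(k_1\mp a,\;k_2\mp a,\;k_3\mp a).
\]
Put $d_\pm=|\lambda_1^\pm\lambda_2^\pm\lambda_3^\pm|$. For $n=2$ the weights are
$\lambda^+=(19,15,-73)$ and $\lambda^-=(45,41,-47)$.

\begin{lemma}\label{lem:numbers}
Let $\lambda$ be $\lambda^+$ or $\lambda^-$.
\begin{enumerate}[\upshape(a)]
\item $k_1>k_2>2a$ and $k_3<-2a$. In particular, $\lambda_1,\lambda_2>0>\lambda_3$.
\item $\sigma_2(\lambda)=\sigma_2(k)-\sigma_2(\pm l)=-a^3$ and $d_--d_+=2a^3(a+2)$.
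\item The $\lambda_i$ are odd, pairwise coprime, and prime to $a$.
\item The number $q=\lambda_1^2+\lambda_2^2+\lambda_3^2$ is the same for both signs,
and $q\equiv3\bmod 8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $b-2-2a=3n(n-1)^2-4>0$.

Since $3b^2=(a-1)(a+2)^2=a^3+3a^2-4$, we have $\sigma_2(k)=-3b^2-4=-a^3-3a^2$. Now
$\sigma_2(\lambda)=\sigma_2(k)+3a^2$ and $\sigma_2(\pm l)=-3a^2$, while
\[
-d_\pm=\sigma_3(k)\mp a\,\sigma_2(k)\mp a^3=\sigma_3(k)\pm a^3(a+2).
\]
This proves (b).

As $n$ is even, $a$ is odd and the $k_i$ are even, so the $\lambda_i$ are odd. A prime
dividing two of the $\lambda_i$ divides $\sigma_2(\lambda)$, hence $a$, hence two of
the $k_i$. It then divides the third as well, and so divides $k_1-k_2=4$, which is
impossible. A prime dividing $a$ and one $\lambda_i$ would divide a second one, because
it divides $\sigma_2(\lambda)$. This proves (c).

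Finally, $q=\sigma_1(\lambda)^2-2\sigma_2(\lambda)=9a^2+2a^3$, and $q$ is a sum of
three odd squares.
\end{proof}

By (c), the fixed space of $D_\lambda(z)$ for $z\neq1$ is zero or a coordinate axis.
It contains no orthonormal pair, so both actions are free. By (a),
Theorem~\ref{thm:esch} applies to $M_+$ and $M_-$. By (b), both satisfy
\eqref{eq:cohomology} with $r=a^3$. Propositions~\ref{prop:equivalence}
and~\ref{prop:distinct} below give the remaining claims of Theorem~B.

\subsection*{A tangential homotopy equivalence}

Define $\phi\colon\Sph^5\to\SU(3)$ by
\[
\phi(Be_1)=B\begin{pmatrix}1&0&0\\0&0&-1\\0&1&0\end{pmatrix}B^{T},\qquad B\in\SU(3).
\]
This is well defined, since the stabilizer $\SU(2)$ of $e_1$ preserves the standard
skew form on $\CC^2$. The map $\phi$ is the generator of $\pi_5(\SU(3))$ studied in
\cite{CR,PR}. All we need is the evident identity
\begin{equation}\label{eq:phi}
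\phi(Dv)=D\,\phi(v)\,D\qquad\text{for diagonal }D\in\SU(3).
\end{equation}

\begin{lemma}\label{lem:section}
There is a continuous map $v\colon\SU(3)\to\Sph^5\subset\CC^3$ that induces zero on
$H^5$ and satisfies $v(z*_+A)=D_l(z)\,v(A)$.
\end{lemma}

\begin{proof}
Triangulate $M_+$, let $K$ be the $6$-skeleton, and let $\tilde K\subset\SU(3)$ be its
preimage. Let $C\simeq\CC P^\infty$ be the mapping cylinder of a classifying map of
the circle bundle $\SU(3)\to M_+$. This bundle extends to a circle bundle
$\tilde C\to C$ with $\tilde C$ contractible.

The bundle $\xi=L^a\oplus L^a\oplus L^{-a}$ over $C$ has Euler class $-a^3u^3$. Since
$a^3u^2$ vanishes on $M_+$, it lifts to a class $\alpha\in H^4(C,K)$. Thus
$-u\alpha\in H^6(C,K)$ is a lift of $e(\xi)$.

Every lift of $e(\xi)$ is the relative Euler class of a unit section of $\xi|_K$.
Indeed, as $\dim K=6$, the only obstruction to such a section is $e(\xi|_K)=0$. For
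the same reason, a section can be altered by any difference class in $H^5(K)$, and
this alters its relative Euler class by the coboundary of that class.

Choose a unit section with relative Euler class $-u\alpha$, and regard it as a map
$v_0\colon\tilde K\to\Sph^5$ whose components have weights $a,a,-a$. On $\tilde C$ the
bundle $\xi$ becomes trivial. So the relative Euler class pulls back to the image of
$\pm v_0^*[\Sph^5]$ under the isomorphism $H^5(\tilde K)\cong H^6(\tilde C,\tilde K)$.
But $u$ pulls back to zero, and hence so does $-u\alpha$. Therefore $v_0$ induces zero
on $H^5$.

Now compose $v_0$ with the self-map $(v_1,v_2,v_3)\mapsto(v_1,v_2,v_3^2/|v_3|)$ of
$\Sph^5$. The result is a unit section of $L^a\oplus L^a\oplus L^{-2a}$ over $K$. The
self-map has degree two, so it kills $\pi_6(\Sph^5)=\ZZ_2$, and the new section extends
over every $7$-simplex. Let $v$ be the corresponding equivariant map. It induces zero
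on $H^5$, because $H^5(\SU(3))\to H^5(\tilde K)$ is injective.
\end{proof}

\begin{proposition}\label{prop:equivalence}
There is a tangential homotopy equivalence $f\colon M_+\to M_-$ with
$f^*E_-(\rho)\cong E_+(\rho)$ for all $\rho$.
\end{proposition}

\begin{proof}
Put $F(A)=A\cdot\phi(v(A))$. By \eqref{eq:phi}, suppressing the argument $z$,
\[
F(z*_+A)=D_kAD_l^{-1}\cdot D_l\,\phi(v(A))\,D_l=z*_-F(A).
\]
The ring $H^*(\SU(3))$ is generated by primitive classes of degrees $3$ and $5$, and
$\phi\circ v$ kills both. So $F^*$ is the identity, and $F$ is a homotopy equivalence
by Whitehead's theorem. By the five lemma for the homotopy sequences of the two circle
bundles, so is the induced map $f\colon M_+\to M_-$. Being covered by an equivariant
map, $f$ pulls $E_-(\rho)$ back to $E_+(\rho)$.

Trivialize $T\SU(3)$ by right translations. Both circles then act on the fibre
$\mathfrak{su}(3)$ through $\Ad D_k$. Hence $TM_\pm\oplus\RR\cong E_\pm(\Ad D_k)$, and
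$f$ is tangential.
\end{proof}

\subsection*{The obstruction to a homeomorphism}

We use two classical theorems. The first is Rokhlin's \cite{Rok}, combined with the
signature theorem.

\begin{theorem}\label{thm:rokhlin}
If $Y$ is a closed oriented smooth $4$-manifold with $w_2(Y)=0$, then
$\langle p_1(Y),[Y]\rangle=3\operatorname{sign}(Y)$ is divisible by $48$.
\end{theorem}

The second is from smoothing theory \cite[Essays IV and V]{KiS}.

\begin{theorem}\label{thm:smoothing}
Let $M$ and $M'$ be homeomorphic closed connected smooth $7$-manifolds with
$H^3(M;\ZZ_2)=0$. Then some homeomorphism $M\to M'$ is a diffeomorphism away from one
point.
\end{theorem}

Indeed, smoothings are classified by maps to $\mathrm{TOP}/\mathrm{O}$, whose only
non-zero homotopy group below degree $7$ is $\pi_3=\ZZ_2$. So $M'$ is the connected
sum of $M$ with a twisted sphere, and the Alexander trick gives the homeomorphism.

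Put $m=d_+d_-$, an odd number prime to $a$. The coboundary in the next lemma is
essentially the one used by Kruggel \cite{Kru05}; compare \cite[\S2]{CEZ}.

\begin{lemma}\label{lem:coboundary}
Each $M_\pm$ is the boundary of an oriented smooth $8$-manifold $W_\pm$, not
necessarily compact, over which $L$ extends in such a way that:
\begin{enumerate}[\upshape(a)]
\item $w_2(W_\pm)=0$ and $p_1(W_\pm)=2q\,u^2$.
\item The class $-a^3u^2$ is dual to a cooriented properly embedded $4$-manifold
$Z_\pm\subset W_\pm$ disjoint from the boundary.
\item The bundle $L^m\oplus L^m$ has a section $\psi_\pm$, transverse to zero, whose zero
set is compact and meets $Z_\pm$ transversally in $m\,d_\mp$ points, all of the same
sign.
\end{enumerate}
\end{lemma}

\begin{proof}
We fix a sign and omit it. Let
\[
V=\{(x,y)\in\CC^3\times\CC^3 : |x|=1,\ \langle x,y\rangle=0,\ |y|\leq1\}.
\]
This is a $4$-disc bundle over $\Sph^5$ with boundary $\SU(3)$, and the circle acts on it
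by $D_\lambda(z)$ in both variables. The action is free except where $y=0$ and $x$ lies
on a coordinate axis. Remove these three circles, and let $W$ be the quotient of the
rest. Put $Q=L^{\lambda_1}\oplus L^{\lambda_2}\oplus L^{\lambda_3}$, so that $x$ and $y$
are sections of $Q$.

(a) The manifold $V$ is cut out by three regular invariant real equations. Counting the
orbit direction as well, we get $TW\oplus\RR^4\cong Q\oplus Q$. So $W$ is orientable and
has the stated characteristic classes.

(b) The unit section $x$ splits $Q$ as $\CC\oplus x^\perp$, and $y$ is a section of
$x^\perp$ transverse to zero. Its zero set $Z$ is dual to
$c_2(x^\perp)=c_2(Q)=\sigma_2(\lambda)u^2=-a^3u^2$.

(c) The monomials
\[
\mu_1=x_1^{m/\lambda_1},\qquad \mu_2=x_2^{m/\lambda_2},\qquad
\mu_3=\bar x_3^{\,m/|\lambda_3|}
\]
have weight $m$. So $\psi=(\mu_1-\mu_3,\;\mu_2-\mu_3)$ is a section of $L^m\oplus L^m$.
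Let $\Gamma\subset\Sph^5$ be the set where $\mu_1=\mu_2=\mu_3$. No coordinate vanishes on
$\Gamma$, so $\psi\colon\CC^3\to\CC^2$ is a submersion there. The dilations
$x_i\mapsto t^{|\lambda_i|}x_i$ are transverse to $\Sph^5$ and preserve $\{\psi=0\}$, so
$0$ is also a regular value of $\psi|_{\Sph^5}$. The zero set of $\psi$ in $W$ thus
consists of one compact fibre disc for each circle orbit in $\Gamma$. Each disc meets $Z$
once, transversally.

Exactly one point of $\Gamma$ has positive real coordinates. Multiplying its coordinates
by roots of unity, we find that $\Gamma$ has $m^3/d$ points with $\mu_1=\mu_2=\mu_3>0$.
Each orbit in $\Gamma$ is free and contains $m$ of them. So there are
$m^2/d_\pm=m\,d_\mp$ orbits.

Finally, consider the diagonal unitary matrices that multiply $\mu_1,\mu_2,\mu_3$ by a
common factor. They act transitively on $\Gamma$. They also act on $W$, preserving its
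orientation and the complex coorientations of $\{y=0\}$ and $\{\psi=0\}$. So all
intersection points have the same sign.
\end{proof}

\begin{proposition}\label{prop:distinct}
The spaces $M_+$ and $M_-$ are not homeomorphic.
\end{proposition}

\begin{proof}
Suppose that $h\colon M_+\to M_-$ is a homeomorphism. Since $r=a^3$ is odd,
\eqref{eq:cohomology} gives $H^3(M_+;\ZZ_2)=0$. By Theorem~\ref{thm:smoothing}, we may
take $h$ to be a diffeomorphism away from a point $o$. Complex conjugation on $\SU(3)$
induces a diffeomorphism of $M_-$ that reverses $u$, so we may also assume $h^*u=u$.

Let $X=W_+\cup_hW_-$. It is orientable, and the two line bundles $L$ glue to one on $X$.
Moreover, $X$ is smooth away from $o$. Removing $o$ does not change the cohomology in
degrees $\leq4$, so $w_2(X)$ and $p_1(X)$ make sense.

Since $H^1(M_+;\ZZ_2)=0$ and $H^3(M_+)=0$, the Mayer--Vietoris sequence shows that
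classes in $H^2(X;\ZZ_2)$ and in $H^4(X)$ are determined by their restrictions to $W_+$
and $W_-$. Lemma~\ref{lem:coboundary} therefore gives
\[
w_2(X)=0,\qquad p_1(X)=2q\,u^2,\qquad Z_+\sqcup Z_-\ \text{ is dual to }-a^3u^2 .
\]

Interpolate between $\psi_+$ and $\psi_-$ in a compact bicollar of $M_+$ that misses
$Z_\pm$. After a perturbation in the bicollar, we have a section of $L^m\oplus L^m$ over
$X$ that is non-zero at $o$ and transverse to zero elsewhere. Its zero set $Y$ is a closed
oriented smooth $4$-manifold with normal bundle $L^m\oplus L^m$. Hence
\begin{equation}\label{eq:Y}
w_2(Y)=0,\qquad p_1(Y)=2(q-m^2)\,u^2|_Y .
\end{equation}
Counting the points of $Y\cap(Z_+\sqcup Z_-)$ gives
\[
a^3\langle u^2,[Y]\rangle=\pm\,m\,(d_-+\varepsilon d_+)
\qquad\text{for some }\varepsilon\in\{1,-1\}.
\]
By Lemma~\ref{lem:numbers}, $m(d_-+d_+)\equiv2d_+^3\not\equiv0\bmod a$. So
$\varepsilon=-1$, and the same lemma gives $\langle u^2,[Y]\rangle=\pm2m(a+2)$. Now $m$
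and $a+2$ are odd, and $q-m^2\equiv2\bmod8$. By \eqref{eq:Y},
\[
\langle p_1(Y),[Y]\rangle=\pm4\,m\,(a+2)\,(q-m^2)\equiv8\pmod{16}.
\]
This contradicts Theorem~\ref{thm:rokhlin}.
\end{proof}

\begin{remark}
The idea behind this obstruction is that of the Kreck--Stolz invariant $s_2$
\cite{KS91}; see \cite{CrG} for its dependence on a choice of bundle. If $X$ were closed
and smooth, $\langle p_1(Y),[Y]\rangle/48$ would be the characteristic number
$\langle p_1(X)c^2-2c^4,[X]\rangle/48$ with $c=mu$. For $c=u$ this is, up to sign, the
number used to define $s_2$. Passing from $L$ to the odd power $L^m$ lets $Y$ avoid the
singular points of $V/S^1$. This is why the lens space terms of Kruggel's formula do not
appear.
\end{remark}

\section{Proof of Theorem A}\label{sec:proof}

The last ingredient is a well-known principle going back to Mazur \cite{Maz} and
Siebenmann \cite{Sie}. We include the short proof of the case we need.

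\begin{proposition}\label{prop:stable}
Let $f\colon M\to M'$ be a tangential homotopy equivalence of simply connected closed
$7$-manifolds, and let $E$ be a real vector bundle of rank $\geq8$ over $M'$. Then the
total spaces of $f^*E$ and $E$ are diffeomorphic.
\end{proposition}

\begin{proof}
The disc bundle $D(E)$ has dimension at least $15$. So $M\to M'\subset D(E)$ is homotopic
to a smooth embedding in the interior. Its normal bundle $\nu$ satisfies
$TM\oplus\nu\cong f^*(TM'\oplus E)$. Thus $\nu$ is stably isomorphic to $f^*E$, and hence
isomorphic to it.

Let $N$ be the closure of the complement of a tubular neighbourhood $D(\nu)$ in $D(E)$.
As the codimension is at least three, $N$ and its two boundary components are simply
connected. By excision, $H_*(N,\partial D(\nu))\cong H_*(D(E),D(\nu))=0$. So $N$ is a
product by the $h$-cobordism theorem \cite[Theorem~9.1]{Mil65}, and $D(E)$ is
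diffeomorphic to $D(\nu)$. Now pass to the interiors.
\end{proof}

\begin{proof}[Proof of Theorems A and A$'$]
By Proposition~\ref{prop:bundles}, the given bundle is $E_+(\rho)$ or $E_-(\rho)$ for a
representation $\rho$ of dimension $\geq8$. By Propositions~\ref{prop:equivalence}
and~\ref{prop:stable}, the total spaces of these two bundles are diffeomorphic. They are
simply connected, because $M_\pm$ is. Apply Theorem~C to both, with the metrics provided
by Theorem~\ref{thm:esch}. We obtain two complete non-negatively curved metrics on one
manifold, with positively curved souls $M_+$ and $M_-$. By
Proposition~\ref{prop:distinct}, these souls are not homeomorphic.
\end{proof}

\end{document}
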